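\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hb}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Bb}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}
\newcommand{\der}{\mathrm d}

\begin{document}

\title{A Limit Theorem for All Homogeneous Continuous Time Open Quantum Walks with Local Noise and Coherent Hopping}
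\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuous time open quantum walk whose Hamiltonian does not move the walker has Gaussian fluctuations. With coherent hopping, ballistic and anomalous motions also occur. We prove a limit theorem for every translation invariant Lindblad dynamics of a particle on $\Z^d$ with finite range Hamiltonian and local jump operators, and for every initial state. No irreducibility or spectral gap is assumed. In each direction, either the position is tight, or after subtraction of a linear drift and division by $t^a(\log t)^b$ it converges in law to a non-zero limit. The exponents $a$ and $b$ are always rational. On $\Z$ one has $b=0$, the limit is never deterministic, and every rational $a\in(0,1]$ occurs. For ergodic walks with a finite mean time between jumps, the limit is a stable law.
\end{abstract}

\section{Introduction}

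Open Quantum Walks \cite{APSS} describe a particle on a lattice whose jumps are controlled by a quantum internal degree of freedom. Their continuous time version (CTOQW) was constructed in \cite{Pel}. In that model the Hamiltonian acts only on the internal space, and the position $Q_t$ behaves classically. Bringuier \cite{Bri} proved that $(Q_t-mt)/\sqrt t$ is asymptotically Gaussian when the internal dynamics has a unique invariant state. The discrete time case is treated in \cite{AGS,CP}, and reducible walks lead to mixtures of Gaussians \cite{CGM}. At the other extreme, for a unitary walk, $Q_t/t$ converges to a law which is in general not a point mass \cite{GJS,Kon}.

A particle in a noisy crystal both hops coherently and undergoes quantum jumps. It is natural to ask which large time behaviours are then possible. Clark, De Roeck and Maes \cite{CDM} proved a Central Limit Theorem (CLT) when the momentum distribution relaxes exponentially fast. They observed that this assumption fails for a simple model in which some momenta do not feel the noise, and they expected ballistic motion there. The classical momentum process of that model was studied in \cite{JK}. Such \emph{dark} momenta are also behind the L\'evy statistics of subrecoil laser cooling \cite{BBAC}. More recently, superdiffusion under local dephasing was found in \cite{WFR,Zni}. In \cite{WFR}, a family of exponents is derived from a coarse-grained kinetic equation. To our knowledge, no general limit theorem for the quantum position was available in these situations, and no constraint on the exponents was known.

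In this article we consider all translation invariant Lindblad generators with a finite range Hamiltonian and local jump operators. We show that $Q_t/t$ always converges in law. Moreover, for each direction $\theta$, either $\theta\cdot Q_t$ is tight, or
\[
\frac{\theta\cdot Q_t-mt}{t^a(\log t)^b}\ \underset{t\to\infty}{\overset{\mathcal L}{\longrightarrow}}\ \nu\neq\delta_0\,,\qquad a\in\Q\cap(0,1],\quad b\in\Q .
\]
This is Theorem \ref{main}. Irrational exponents and persistent oscillations of the rescaled law are therefore impossible. The law $\nu$ can be a point mass only if $d\ge2$, $a=1$ and $b<0$. This borderline case does occur, and we do not determine the next order there.

The proof uses quantum trajectories. After a jump the walker is in a finite dimensional space, which gives a renewal formula of Montroll--Weiss type \cite{MW} and allows the use of Nagaev's spectral method \cite{HH}. The coefficients in this formula are integrals of subanalytic functions, so they are tame in the sense of o-minimal geometry \cite{CLR,CM,DMM}. Tameness provides the rational exponents. It also provides two further ingredients. The first is a Tauberian lemma which turns tightness into convergence at fixed times. The second is an inequality showing that a widely spread wave packet cannot refocus before a later jump, which allows us to compare the quantum position with the classical record of the jumps.

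Section 2 describes the walks, their quantum trajectories and the tameness results we need. Section 3 proves the general limit theorem. Section 4 identifies stable and Gaussian limits. Section 5 gives examples, which realize all rational exponents and confirm predictions of \cite{CDM} and \cite{WFR}.

\section{Continuous Time Open Quantum Walks}

\subsection{Main setup}

Let $\Hb$ be a finite dimensional Hilbert space and $\K=\Hb\otimes\ell^2(\Z^d)$. We write $X$ for the position operator and $\tau_x$ for the translations, $(\tau_x\psi)(y)=\psi(y-x)$. Fix a finite set $\Lambda\subset\Z^d$, and let $P$ be the projection onto $\h=\Hb\otimes\C^\Lambda$. A \emph{state} is a positive operator of trace one.

\begin{defi}\label{model}
Let $H$ be a self-adjoint operator on $\K$ which has finite range and commutes with translations. Let $D_r$ be finitely many operators with $D_r=PD_rP$. Put
\[
D_{r,x}=\tau_xD_r\tau_x^*,\qquad G=-\ii H-\frac12\sum_{r,x}D_{r,x}^*D_{r,x},\qquad
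\M(\mu)=G\mu+\mu G^*+\sum_{r,x}D_{r,x}\,\mu\,D_{r,x}^* .
\]
The \emph{walk} started from a state $\mu$ is $\mu_t=e^{t\M}(\mu)$. Its position $Q_t$ is a random variable with $\Pro(Q_t=x)=\Tr\big(\mu_t(I\otimes|x\rangle\langle x|)\big)$.
\end{defi}

The walks of \cite{Bri} correspond to $H=H_0\otimes I$ and $D_r=B_r\otimes|e_r\rangle\langle0|$. Unitary walks correspond to $D_r=0$. Noise whose jump operators act on the whole lattice at once, as in \cite{AVWW}, is not considered here.

\begin{lem}\label{speed}
There is a constant $C$ such that $\big|\frac{\der}{\der t}\E f(Q_t)\big|\le C\ell$ for every initial state and every bounded $\ell$-Lipschitz function $f$ on $\Z^d$.
\end{lem}

\begin{proof}
For $A=f(X)$ we have $\M^*(A)=\ii[H,A]+\frac12\sum_{r,x}\big(D_{r,x}^*[A,D_{r,x}]+[D_{r,x}^*,A]D_{r,x}\big)$. This operator has finite range and entries $O(\ell)$.
\end{proof}

We set $\hat\psi(p)=\sum_xe^{\ii p\cdot x}\psi(x)$ and write $\der p$ for the uniform probability on $[-\pi,\pi]^d$. The operator $e^{\ii\xi\cdot X}$ sends $\hat\psi(p)$ to $\hat\psi(p+\xi)$. The operators $H$ and $G$ act by matrix valued trigonometric polynomials $H(p)$ and $G(p)$. Define $D_r(p):\Hb\to\h$ by $D_r(p)\varphi=D_r\sum_{y\in\Lambda}e^{-\ii p\cdot y}\varphi\otimes|y\rangle$. The Fourier transform of $x\mapsto D_r\tau_x^*\psi$ is then $D_r(p)\hat\psi(p)$, and
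\[
G(p)+G(p)^*=-\sum_rD_r(p)^*D_r(p).
\]
An eigenvector of $G(p)$ with purely imaginary eigenvalue is annihilated by all the $D_r(p)$, so it is also an eigenvector of $G(p)^*$. Let $\Pi(p)$ be the orthogonal projection onto the span of these vectors. It is a spectral projection of $G(p)$, and $e^{tG(p)}(1-\Pi(p))\to0$. Hence
\begin{equation}\label{energy}
\sum_r\int_0^\infty\|D_r(p)e^{tG(p)}\varphi\|^2\,\der t=\|\varphi\|^2-\|\Pi(p)\varphi\|^2 .
\end{equation}
Let $\Pi$ be the corresponding projection on $\K$. Vectors in its range are called \emph{dark}. They never jump, and they evolve by $e^{tG}\psi=e^{-\ii tH}\psi$. Moreover $e^{tG}(1-\Pi)\to0$ strongly.

\subsection{Quantum trajectories}

Put $K(t,r,x)=D_r\tau_x^*e^{tG}$, which maps $\K$ into $\h$. By \eqref{energy},
\begin{equation}\label{povm}
\sum_{r,x}\int_0^\infty K(t,r,x)^*K(t,r,x)\,\der t=1-\Pi .
\end{equation}
Consider jumps of types $r_i$ at times $T_1<T_2<\cdots$ and sites $x_i$. Set $T_0=0$, $x_0=0$ and $K_i=K(T_i-T_{i-1},r_i,x_i-x_{i-1})$. The Dyson expansion reads $\mu_t=\sum_{j\ge0}\mu_t^{(j)}$, where
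\[
\mu_t^{(j)}=\sum_{(r_i,x_i)}\int_{T_1<\dots<T_j\le t}\tau_{x_j}e^{(t-T_j)G}K_j\cdots K_1\,\mu\,K_1^*\cdots K_j^*e^{(t-T_j)G^*}\tau_{x_j}^*\,\der T .
\]
The \emph{quantum trajectory} is the random sequence $(T_i,r_i,x_i)$ whose first $j$ terms have density $\Tr(K_j\cdots K_1\mu K_1^*\cdots K_j^*)$. We set $T_j=\infty$ if there are fewer than $j$ jumps. For $j\ge1$, let $\rho_j$ be the state on $\h$ proportional to $K_j\cdots K_1\mu K_1^*\cdots K_j^*$. For fixed $t$, the expansion gives a joint law for $Q_t$ and the jumps before $t$, with the following \emph{renewal property}:
\begin{quote}
given the first $j$ jumps, with $T_j\le t$, the variable $Q_t-x_j$ has the law of the position at time $t-T_j$ of the walk started from $\rho_j$.
\end{quote}

For $\rho\in\Bb(\h)$ and $\xi\in\R^d$, define
\begin{align*}
\Phi_{z,\xi}(\rho)&=\sum_{r,x}\int_0^\infty e^{-zt+\ii\xi\cdot x}K(t,r,x)\,\rho\,K(t,r,x)^*\,\der t &&(\re z\ge0),\\
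U_{z,\xi}(\rho)&=\int_0^\infty e^{-zt}\Tr\big(e^{\ii\xi\cdot X}e^{tG}\rho\, e^{tG^*}\big)\,\der t&&(\re z>0).
\end{align*}
By \eqref{povm} and the Cauchy--Schwarz inequality, $\Phi_{z,\xi}$ is a contraction for the trace norm, and a strict one if $\re z>0$. It is continuous in $(z,\xi)$. Summing over the number of jumps gives, for a state $\rho$ on $\h$ and $\re z>0$,
\begin{equation}\label{MW}
\int_0^\infty e^{-zt}\,\E_\rho\, e^{\ii\xi\cdot Q_t}\,\der t=U_{z,\xi}(1-\Phi_{z,\xi})^{-1}(\rho).
\end{equation}

\subsection{Tameness}

By \emph{subanalytic} we mean globally subanalytic. By \emph{definable} we mean definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ of \cite{DMM}. A function is \emph{constructible} if it is a polynomial in subanalytic functions and in logarithms of positive subanalytic functions. For complex or matrix valued functions, these words refer to the real and imaginary parts of the entries. We use the following known facts. For (T1), (T2) and the Puiseux expansion in (T4), see \cite{DMM,DM}.

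\begin{itemize}
\item[(T1)] Semialgebraic functions, and the restrictions of $\sin$ and $\cos$ to bounded intervals, are subanalytic. Subanalytic functions, $\exp$ and $\log$ are definable. The subanalytic and the definable functions are each stable under first order constructions. These include algebraic operations, composition, derivatives, suprema and pointwise limits along a real parameter.
\item[(T2)] A definable subset of $\R$ is a finite union of points and intervals. Outside a finite set, a real definable function of one variable is $C^1$ and monotone on each of finitely many intervals. In a definable family, the number of these points and intervals is bounded. In particular, such a function has a limit in $[-\infty,\infty]$ at $+\infty$. Also, the total variation of a member of a definable family on an interval is at most a fixed constant times its supremum norm on that interval.
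\item[(T3)] (\cite{CLR}, \cite[Theorem 1.3]{CM}) If $f(y,p)$ is subanalytic and integrable in $p$ for every $y$, then $y\mapsto\int f(y,p)\,\der p$ is constructible.
\item[(T4)] A subanalytic function of $k>0$ has a convergent Puiseux expansion at $0$. Hence a constructible function of $k>0$ either vanishes for small $k$, or is equivalent to $c\,k^\beta|\log k|^l$ as $k\downarrow0$, with $c\ne0$, $\beta\in\Q$ and $l\ge0$ an integer. If it is subanalytic, then $l=0$.
\end{itemize}

\begin{lem}\label{tame}
Let $\xi$ range over a bounded cube. Then $\Phi_{z,\xi}$ for $\re z\ge0$, and $U_{z,\xi}$ for $\re z>0$, are constructible functions of $(z,\xi)$. They are subanalytic if $d=1$.
\end{lem}

\begin{proof}
For $\psi,\psi'\in\h$, Parseval's identity gives
\begin{equation}\label{fourier}
\Phi_{z,\xi}(|\psi\rangle\langle\psi'|)=\int\der p\sum_r\int_0^\infty e^{-zt}\big|D_r(p+\xi)e^{tG(p+\xi)}\hat\psi(p+\xi)\big\rangle\big\langle D_r(p)e^{tG(p)}\hat\psi'(p)\big|\,\der t .
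\end{equation}
By \eqref{energy}, the inner integral converges absolutely and is bounded. For $\re z>0$, the map $A\mapsto\int_0^\infty e^{-zt}e^{tG(p+\xi)}Ae^{tG(p)^*}\der t$ is the inverse of $A\mapsto zA-G(p+\xi)A-AG(p)^*$. So the inner integral is rational in $z$ and in the sines and cosines of the coordinates of $p$ and $\xi$. For $\re z=0$ it is the limit of these values. It is thus subanalytic, and (T3) applies. The argument for $U$ is the same.

If $d=1$ and $\re z>0$, the integrand is a rational function of $e^{\ii p}$ with no pole on the unit circle. The integral is a sum of residues in the unit disc, hence a semialgebraic function of $(z,\cos\xi,\sin\xi)$. Letting $\re z\downarrow0$ preserves subanalyticity.
\end{proof}

\section{General Limit Theorem}

A \emph{scale} is either the constant function $1$, or a function $N(t)=t^a(\log t)^b$ with $a,b\in\Q$ and $a>0$. In the second case we set $N(t)=N(e)$ for $t\le e$. A non-constant scale satisfies $N(vt)/N(t)\to v^a$ locally uniformly in $v>0$, and $\sup_{u\le vt}N(u)/N(t)\to v^a$. Since $\mu_t$ is continuous in trace norm, $(Q_t)$ is tight on bounded time intervals.

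We first show that tightness at a scale implies convergence. We then determine the right scale.

\subsection{From tightness to convergence}

\begin{lem}\label{tauber}
Let $\theta_1,\dots,\theta_q\in\R^d$, let $m_1,\dots,m_q\in\R$, and let $N_1,\dots,N_q$ be non-constant scales. Put $Y_t^i=\theta_i\cdot Q_t-m_it$. Suppose that $\mu$ is supported on finitely many sites and that the vector $(Y_t^i/N_i(t))_i$ is tight. Then this vector converges in law.
\end{lem}

\begin{proof}
Enlarging $\Lambda$ does not change the walk, so we may assume that $\mu$ is a state on $\h$. Let $f(u,k)=\E e^{\ii k\cdot Y_u}$ for $k\in\R^q$. Lemma \ref{speed} gives $|\partial_uf|\le C|k|$. Fix $\kappa\in\R^q$, put $k(t)=(\kappa_i/N_i(t))_i$, and define
\[
g_t(\omega)=\int_0^\infty e^{-(1+\ii\omega)v}f(vt,k(t))\,\der v .
\]
By \eqref{MW} and Lemma \ref{tame}, $g_t(\omega)$ is definable in $(t,\omega)$ for large $t$. We have $|g_t|\le1$. Plancherel's theorem and an integration by parts give
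\begin{equation}\label{gbounds}
\int_\R|g_t(\omega)|^2\,\der\omega\le\pi,\qquad|g_t(\omega)|\le\frac{1+Ct|k(t)|}{|\omega|} .
\end{equation}
The main point is that
\begin{equation}\label{nobump}
\lim_{A\to\infty}\ \limsup_{t\to\infty}\ \sup_{|\omega|\ge A}|g_t(\omega)|=0 .
\end{equation}

Suppose that this fails. Then there is $\varepsilon>0$ such that, for every $A$, the set of $t$ for which $|g_t(\omega)|\ge\varepsilon$ at some $|\omega|\ge A$ is unbounded. This set is definable, so it contains a half-line. Let $\omega(t)$ be the point of largest modulus in the compact set $\{|g_t|\ge\varepsilon\}$, taking the positive one if there are two. Then $\omega(t)$ is definable and $|\omega(t)|\to\infty$.

Put $\Omega(t)=\omega(t)/t$. By \eqref{gbounds}, there is $\delta>0$ such that $t^{-1}\le|\Omega(t)|\le t^{-\delta}$ for large $t$. By (T2), $\Omega$ is eventually $C^1$ and $t\Omega'(t)/\Omega(t)$ has a limit $\gamma$. The preceding bounds force $\gamma\in[-1,-\delta]$. Hence, for fixed $\eta>0$, we have $\Omega((1+\eta)t)/\Omega(t)\to(1+\eta)^\gamma<1$. The length of the interval
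\[
I_t=\{t\,\Omega(t'):\ t\le t'\le(1+\eta)t\}
\]
therefore tends to infinity.

For $t\le t'\le(1+\eta)t$, compare
\begin{align*}
g_{t'}(\omega(t'))&=\int_0^\infty e^{-\ii\Omega(t')u}f(u,k(t'))\,\frac{e^{-u/t'}}{t'}\,\der u,\\
g_t(t\Omega(t'))&=\int_0^\infty e^{-\ii\Omega(t')u}f(u,k(t))\,\frac{e^{-u/t}}{t}\,\der u .
\end{align*}
The two exponential densities are at $L^1$ distance at most $2\eta$. So the difference is at most
\[
2\eta+\int_0^\infty e^{-v}\,\E\min\big(2,|(k(t)-k(t'))\cdot Y_{vt}|\big)\,\der v .
\]
For large $t$ we have $N_i(t)|k_i(t)-k_i(t')|\le C'\eta$. By tightness, we can fix $\eta$ so small that the difference is at most $\varepsilon/2$ for all large $t$. Then $|g_t|\ge\varepsilon/2$ on $I_t$, which contradicts the first bound in \eqref{gbounds}. This proves \eqref{nobump}.

The function $v\mapsto e^{-v}f(vt,k(t))$ is $C^1$ and integrable on $(0,\infty)$. Fourier inversion at $v=1$ gives
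\[
f(t,k(t))=\frac e{2\pi}\lim_{B\to\infty}\int_{-B}^Be^{\ii\omega}g_t(\omega)\,\der\omega .
\]
By an integration by parts and (T2), the contribution of $|\omega|\ge A$ is at most a fixed constant times $\sup_{|\omega|\ge A}|g_t(\omega)|$. For each $\omega$, the bounded definable function $t\mapsto g_t(\omega)$ converges, so the contribution of $|\omega|\le A$ converges. By \eqref{nobump}, $f(t,k(t))$ converges. This holds for every $\kappa$, and tightness concludes the proof.
\end{proof}

\begin{cor}\label{LLN}
For every initial state, $Q_t/t$ converges in law to a random vector $V$, and $\E|V|<\infty$.
\end{cor}

\begin{proof}
If $\mu$ has finite support, Lemma \ref{speed} applied to truncations of $|x|$ gives $\E|Q_t|\le\E|Q_0|+Ct$. So Lemma \ref{tauber} applies and $\E|V|\le C$. The general case follows by approximating $\mu$ in trace norm, which approximates the law of $Q_t$ in total variation, uniformly in $t$.
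\end{proof}

\subsection{Reduction to dark vectors and classes}

From now on we fix $\theta\in\R^d\setminus\{0\}$ and $m\in\R$, and we put
\[
Y_t=\theta\cdot Q_t-mt .
\]
An \emph{enclosure} is a closed subspace of $\K$ which is invariant under the translations, $G$ and the $D_r$. If $\mu$ is supported in an enclosure, so is $\mu_t$. Let $\K_\mu$ be the smallest enclosure containing the range of $\mu$.

An enclosure is invariant under $\Pi$. Indeed, its orthogonal projection commutes with translations, so it acts by a family of projections of $\Hb$ indexed by $p$. Their ranges are invariant under $G(p)$ for almost every $p$, and $\Pi(p)$ is a polynomial in $G(p)$.

For a scale $N$, let $\T_N$ consist of $0$ and of the vectors $\psi$ such that $Y_t/N(t)$ is tight for the walk started from the pure state of $\psi$. For $N\not\equiv1$ and $c\in\R$, define $\Zc_{N,c}$ in the same way by the property that $Y_t/N(t)\to c$ in probability.

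\begin{lem}\label{encl}
The sets $\T_N$ and $\Zc_{N,c}$ are enclosures. A state $\mu$ has one of the two properties above if and only if $\K_\mu$ is contained in the corresponding enclosure.
\end{lem}

\begin{proof}
Let $\V$ be one of these sets. The probability of an event for $Q_t$ is a quadratic form in $\psi$, lying between $0$ and $\|\psi\|^2$. So $\V$ is a closed subspace. By spectral decomposition, $\mu$ has the property if and only if its range lies in $\V$.

The property is unchanged when $\mu$ is translated or replaced by $\mu_u$. Thus $\V$ is translation invariant, and the walk started from $\psi\in\V$ stays supported in $\V$. All terms of the Dyson expansion are positive. Hence $e^{uG}\psi\in\V$, and $e^{(u-s)G}D_re^{sG}\psi\in\V$ for almost every $s<u$. Letting $u\to0$ gives $G\psi\in\V$ and $D_r\psi\in\V$.
\end{proof}

\begin{defi}
A \emph{class} is a minimal non-zero subspace of $\h\cap\ker\Pi$ which is invariant under all the operators $K(t,r,x)$.
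\end{defi}

\begin{lem}\label{absorb}
Let $\V$ be an enclosure which contains all dark vectors of $\K_\mu$ and all classes included in $\K_\mu$. Let $F$ be the projection onto $\V^\perp$. Then $\Tr(\mu_tF)\to0$. In particular:
\begin{enumerate}
\item[(i)] $\K_\mu$ contains a non-zero dark vector or a class;
\item[(ii)] if $\T_N$ contains these dark vectors and classes, then $\K_\mu\subset\T_N$.
\end{enumerate}
\end{lem}

\begin{proof}
The positive contraction $e^{t\M^*}(F)$ vanishes on $\V$, so it is at most $F$. It therefore decreases to an operator $A$ with $0\le A\le F$. This operator commutes with translations and satisfies $\M^*(A)=0$. Differentiating $\langle e^{tG}\psi,Ae^{tG}\psi\rangle$ gives
\[
\langle\psi,A\psi\rangle=\langle e^{tG}\psi,Ae^{tG}\psi\rangle+\sum_{r,x}\int_0^t\langle K(u,r,x)\psi,AK(u,r,x)\psi\rangle\,\der u .
\]
Take $\psi\in\K_\mu$. The vector $e^{tG}\Pi\psi$ is dark and lies in $\K_\mu$, so $A$ annihilates it. Hence the first term on the right tends to $0$, and
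\begin{equation}\label{harm}
\langle\psi,A\psi\rangle=\sum_{r,x}\int_0^\infty\langle K(u,r,x)\psi,AK(u,r,x)\psi\rangle\,\der u .
\end{equation}

The vectors $K(u,r,x)\psi$ lie in $\h\cap\K_\mu$. Suppose that the compression of $A$ to this space is non-zero, and let $\mathfrak e$ be the eigenspace of its largest eigenvalue. For $\psi\in\mathfrak e$, \eqref{povm} and \eqref{harm} force $\Pi\psi=0$ and $K(u,r,x)\psi\in\mathfrak e$ for all $u,r,x$. So $\mathfrak e$ contains a class. But $A$ vanishes on that class, a contradiction. The compression is therefore zero, and by \eqref{harm} $A$ vanishes on $\K_\mu$. This gives $\Tr(\mu_tF)\to0$.

For (i), take $\V=\{0\}$. For (ii), note that for large $u$ the state $\mu_u$ is arbitrarily close in trace norm to a state supported in $\T_N$. So $Y_t/N(t)$ is tight, and Lemma \ref{encl} applies.
\end{proof}

Dark vectors are handled by the group velocity argument of \cite{GJS}.

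\begin{lem}\label{dark}
Start the walk from a dark unit vector $\psi$. If $Y_t/t\to0$ in probability, then $m=0$ and $Y_t$ is tight.
\end{lem}

\begin{proof}
By Rellich's theorem \cite[Chapter II, \S6]{Kato}, for each $p$ we can write $H(p+k\theta)=\sum_jE_j(k)F_j(k)$. Here the distinct eigenvalue branches $E_j$ and the orthogonal projections $F_j$ are analytic in $k\in\R$. We have
\[
\E e^{\ii k\theta\cdot Q_t}=\int\big\langle e^{-\ii tH(p)}\hat\psi(p),e^{-\ii tH(p+k\theta)}\hat\psi(p+k\theta)\big\rangle\,\der p .
\]
Replace $\hat\psi(p+k\theta)$ by $\hat\psi(p)$, and $F_j(k)$ by $F_j(0)$. By continuity of translations in $L^2$ and dominated convergence,
\begin{equation}\label{rell}
\E e^{\ii k\theta\cdot Q_t}=\int\sum_je^{-\ii t(E_j(k)-E_j(0))}\|F_j(0)\hat\psi(p)\|^2\,\der p+o(1)
\end{equation}
as $k\to0$, uniformly in $t$.

Take $k=\kappa/t$. The hypothesis shows that, for almost every $p$, we have $E_j'(0)=-m$ whenever $F_j(0)\hat\psi(p)\ne0$. Consider the points $p$ at which some non-affine branch has derivative $-m$. By analyticity they meet every line parallel to $\theta$ in a countable set, so they form a null set. Thus, for almost every $p$, the branches contributing to \eqref{rell} are affine with slope $-m$. They are bounded on $\R$, so $m=0$ and they are constant. Now \eqref{rell} equals $1+o(1)$ uniformly in $t$, which is tightness.
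\end{proof}

\subsection{The scale of a class}

Let $\cc$ be a class, and start the walk from a state $\rho$ on $\cc$. All the $T_j$ are then finite and all the $\rho_j$ are states on $\cc$. Put $S_j=\theta\cdot x_j-mT_j$, and let $\Psi_{s,k}$ be the restriction of $\Phi_{s+\ii km,\,k\theta}$ to $\Bb(\cc)$, for $s\ge0$ and $k\in\R$. Then
\[
\E_\rho\,e^{-sT_j+\ii kS_j}=\Tr\Psi_{s,k}^j(\rho).
\]
The map $\Psi_{0,0}$ is completely positive, trace preserving and irreducible. By the Perron--Frobenius theorem of \cite{EH}, its fixed points are the multiples of a faithful state $\rho_{inv}$ on $\cc$. Its powers are bounded, so the eigenvalue $1$ is algebraically simple. For small $(s,k)$, let $\lambda(s,k)$ be the eigenvalue of $\Psi_{s,k}$ close to $1$. Note that $|\lambda(s,k)|\le1$.

\begin{lem}\label{eigen}
As $(s,k)\to0$, uniformly in $j$ and $\rho$,
\begin{equation}\label{nagaev}
\E_\rho\,e^{-sT_j+\ii kS_j}=\lambda(s,k)^j+o(1).
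\end{equation}
There are $c_1>0$, $\alpha\in\Q\cap(0,1]$ and an integer $l_1\ge0$ such that, as $s\downarrow0$,
\begin{equation}\label{alpha}
1-\lambda(s,0)\sim\E_{\rho_{inv}}(1-e^{-sT_1})\sim c_1s^\alpha|\log s|^{l_1}.
\end{equation}
Either $\lambda(0,k)=1$ for all small $k$, or there are $c_2\in\C\setminus\{0\}$, a rational $\beta>0$ and an integer $l_2\ge0$ such that, as $k\downarrow0$,
\begin{equation}\label{beta}
1-\lambda(0,k)\sim c_2k^\beta|\log k|^{l_2}.
\end{equation}
If $d=1$, then $l_1=l_2=0$.
\end{lem}

\begin{proof}
Let $R_{s,k}$ be the spectral projection of $\lambda(s,k)$. It tends to $\rho\mapsto\Tr(\rho)\rho_{inv}$, so the functional $\Tr\circ(1-R_{s,k})$ tends to $0$. We have
\[
\Tr\Psi_{s,k}^j(\rho)=\lambda(s,k)^j\Tr R_{s,k}(\rho)+\Tr\big((1-R_{s,k})\Psi_{s,k}^j(\rho)\big).
\]
Since $\Psi_{s,k}$ is a contraction, \eqref{nagaev} follows.

The other eigenvalues stay away from $1$, so $\det(1-\Psi_{s,k})=(1-\lambda(s,k))(c+o(1))$ with $c\ne0$. This determinant is constructible by Lemma \ref{tame}, and subanalytic if $d=1$. Now (T4) gives the form of the expansions. The exponents are positive because $\lambda\to1$.

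Finally, the eigenvector $R_{s,0}(\rho_{inv})$ is self-adjoint and tends to the faithful state $\rho_{inv}$. It therefore lies between $(1-o(1))\rho_{inv}$ and $(1+o(1))\rho_{inv}$. Taking the trace in the eigenvalue equation gives the first equivalence in \eqref{alpha}. The middle term there is at least a positive constant times $s$, so $c_1>0$ and $\alpha\le1$.
\end{proof}

Define $n(t)=t^\alpha(\log t)^{-l_1}$, which is the typical number of jumps before time $t$. The \emph{scale of the class} is $N_\cc\equiv1$ if $\lambda(0,k)=1$ for small $k$. Otherwise it is
\begin{equation}\label{scale}
N_\cc(t)=t^{\alpha/\beta}(\log t)^{(l_2-l_1)/\beta}.
\end{equation}
With $c_3=c_2(\alpha/\beta)^{l_2}$, we have for $\sigma,\kappa>0$
\begin{equation}\label{rates}
n(t)\big(1-\lambda(\sigma/t,0)\big)\to c_1\sigma^\alpha,\qquad n(t)\big(1-\lambda(0,\kappa/N_\cc(t))\big)\to c_3\kappa^\beta .
\end{equation}
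Here and in \eqref{stable}, the second statement concerns the case $N_\cc\not\equiv1$. By \eqref{nagaev}, for fixed $u>0$ and $j=\lfloor un(t)\rfloor$,
\begin{equation}\label{stable}
\E_\rho\,e^{-\sigma T_j/t}\to e^{-uc_1\sigma^\alpha},\qquad\E_\rho\,e^{\ii\kappa S_j/N_\cc(t)}\to e^{-uc_3\kappa^\beta}.
\end{equation}
So $T_j/t$ converges in law to a finite positive variable, and $S_j/N_\cc(t)$ converges to a strictly stable law other than $\delta_0$.

These limits concern the record of the jumps. Between two jumps the wave packet may spread over long distances, and we must exclude that it does so and then refocuses. This is the purpose of the next lemma.

\begin{lem}\label{refocus}
Let $Y=\theta\cdot X-y$ with $y\in\R$. For $0\le k\le2k_0$, let $w_k$ be the operator of multiplication by a contraction $w_k(p)$ of $\Hb$. Suppose that, for each $p$, the function $k\mapsto w_k(p)$ has total variation at most $C_0$. Then, for every $\tilde\mu\ge0$ of trace at most $1$ and every $0<k\le k_0$,
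\[
\Tr\big(\tilde\mu(1-\cos kY)\big)\le6\sup_{0\le k'\le2k_0}\re\Tr\big(\tilde\mu(1-w_{k'}e^{\ii k'Y})\big)+3C_0\frac k{k_0}.
\]
\end{lem}

\begin{proof}
For a unit vector $\psi$, put $\delta(k')=\re\langle\psi,(1-w_{k'}e^{\ii k'Y})\psi\rangle$. Since $w_{k'}$ is a contraction, $\|e^{\ii k'Y}\psi-w_{k'}^*\psi\|^2\le2\delta(k')$. For $k'\in[0,k_0]$ we obtain
\begin{align*}
2\langle\psi,(1-\cos kY)\psi\rangle&=\|e^{\ii(k'+k)Y}\psi-e^{\ii k'Y}\psi\|^2\\
&\le6\delta(k')+6\delta(k'+k)+3\|(w_{k'+k}-w_{k'})^*\psi\|^2 .
\end{align*}
The bound on the variation gives $\int_0^{k_0}\|w_{k'+k}(p)-w_{k'}(p)\|^2\,\der k'\le2C_0k$ for each $p$. Average over $k'\in[0,k_0]$, and sum over a spectral decomposition of $\tilde\mu$.
\end{proof}

\begin{prop}\label{class}
Let $\cc$ be a class and $N=N_\cc$.
\begin{enumerate}
\item[(i)] We have $\cc\subset\T_N$.
\item[(ii)] If $N(t)=t^a(\log t)^b$ is non-constant and $\cc\subset\Zc_{N,c}$, then $c\ne0$ and $a=1$.
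\item[(iii)] If $N\equiv1$, then $m=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Start from a state on $\cc$. Let $\varepsilon\in(0,1)$, and let $J\ge1$ be independent of the trajectory with $\Pro(J>j)=(1-\varepsilon)^j$. Define a contraction $B_k$ on $\cc$, extended by $0$ to $\h$, by
\[
\Tr(B_k\rho)=\E_\rho\,e^{\ii kS_{J-1}}=\varepsilon\Tr\big(1-(1-\varepsilon)\Psi_{0,k}\big)^{-1}(\rho).
\]
By Parseval's identity,
\[
\sum_{r,x}\int_0^\infty e^{\ii k(\theta\cdot x-mu)}K(u,r,x)^*B_kK(u,r,x)\,\der u=w_k\,e^{\ii k\theta\cdot X},
\]
where $w_k$ is multiplication by
\[
w_k(p)=\sum_r\int_0^\infty e^{-\ii kmu}e^{uG(p)^*}D_r(p)^*B_kD_r(p+k\theta)e^{uG(p+k\theta)}\,\der u .
\]
By \eqref{energy}, $w_k(p)$ is a contraction. It is linear in $B_k$, with coefficients that are subanalytic in $(k,p)$ as in the proof of Lemma \ref{tame}. So it is definable in $(\varepsilon,k,p)$ for $0\le k\le1$. By (T2), its total variation in $k$ is bounded by a constant $C_0$ which does not depend on $\varepsilon$ or $p$.

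Let $\tilde\mu_t=\sum_j(1-\varepsilon)^j\mu_t^{(j)}$. This is the unnormalized state at time $t$ on the event $\{T_J>t\}$. It satisfies $\tilde\mu_t\le\mu_t$ and $\Tr\tilde\mu_t=\Pro(T_J>t)$. Decompose at the first jump after $t$, and use that $J$ is memoryless. With $Y=\theta\cdot X-mt$, this gives
\[
\E\big[e^{\ii kS_J};\,T_J>t\big]=\Tr\big(\tilde\mu_t\,w_ke^{\ii kY}\big).
\]
Lemma \ref{refocus} then yields, for $0<k\le k_0\le1/2$,
\begin{equation}\label{key}
\E(1-\cos kY_t)\le2\,\Pro(T_J\le t)+6\sup_{0\le k'\le2k_0}\E(1-\cos k'S_J)+3C_0\frac k{k_0}.
\end{equation}

Choose $\varepsilon=\eta/n(t)$ with $\eta>0$ fixed. By \eqref{nagaev} and \eqref{rates}, as $t\to\infty$,
\[
\Pro(T_J\le t)\le e\,\E e^{-T_J/t}\le\frac{e\,\varepsilon}{1-\lambda(1/t,0)}+o(1)=\frac{e\,\eta}{c_1}+o(1).
\]
Since $|1-\lambda^j|\le j|1-\lambda|$ and $\E J=1/\varepsilon$, we also have
\[
\E(1-\cos k'S_J)\le\frac{n(t)}\eta\,|1-\lambda(0,k')|+\delta(k'),
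\]
where $\delta(k')\to0$ as $k'\to0$, independently of $t$ and $\eta$.

Suppose that $N\not\equiv1$, and take $k_0=\kappa_0/N(t)$. For $\kappa\le\kappa_0$, \eqref{key} gives
\[
\limsup_{t\to\infty}\ \sup_{0<k\le\kappa/N(t)}\E(1-\cos kY_t)\le\frac{2e\eta}{c_1}+\frac{6|c_3|(2\kappa_0)^\beta}\eta+3C_0\frac\kappa{\kappa_0}.
\]
The right side is arbitrarily small if we choose $\eta$, then $\kappa_0$, then $\kappa$. This is tightness of $Y_t/N(t)$. If $N\equiv1$, keep $k_0$ fixed and small. The middle term is then replaced by $6\sup_{k'\le2k_0}\delta(k')$, and the conclusion is the same.

\medskip
(ii) Fix $v>0$. We first note that $Y_u/N(t)-c(u/t)^a\to0$ in probability, uniformly in $u\le vt$ and in the initial state on $\cc$. For $u\ge\delta t$ this is the hypothesis. For $u\le\delta t$ with $\delta$ small, both terms are small by (i). Uniformity in the state holds because every state on $\cc$ is dominated by the identity of $\cc$.

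Take $j=\lfloor n(t)\rfloor$. By \eqref{stable}, along a subsequence, $(T_j/t,S_j/N(t))$ converges in law to a pair $(T,S)$ with $0<T<\infty$ and $\Pro(S\ne0)>0$. On $\{T_j\le vt\}$, the renewal property gives $Y_{vt}=S_j+Y'$, where $Y'$ is conditionally distributed as $Y_{vt-T_j}$ started from $\rho_j$. Passing to the limit,
\[
S=c\big(v^a-(v-T)^a\big)\qquad\text{almost surely on }\{T<v\}.
\]
Let $v\to\infty$ along the integers. Since $S$ is finite and not almost surely zero, we must have $c\ne0$ and $a=1$.

\medskip
(iii) Fix $k>0$ with $\lambda(0,k)=1$. Write $K$ for the restriction of $K(u,r,x)$ to $\cc$, and put $\phi=k(\theta\cdot x-mu)$. There is a non-zero $A\in\Bb(\cc)$ with $\sum_{r,x}\int e^{\ii\phi}K^*AK\,\der u=A$. Expanding the square,
\[
\sum_{r,x}\int_0^\infty(e^{\ii\phi}AK-KA)^*(e^{\ii\phi}AK-KA)\,\der u=\Psi_{0,0}^*(A^*A)-A^*A .
\]
The left side is positive, and the right side has zero expectation in the faithful state $\rho_{inv}$. So both vanish. Thus $A^*A$ is a fixed point of $\Psi_{0,0}^*$, hence a positive multiple of the identity, and $A^{-1}KA=e^{\ii\phi}K$ for all $u,r,x$. For some $(r,x)$ we have $K\ne0$ for all $u$ in an interval. Conjugation by $A$ has finitely many eigenvalues, so $m=0$.
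\end{proof}

\subsection{Main result}

\begin{thm}\label{main}
Consider any walk as in Definition \ref{model}, any initial state $\mu$ and any $\theta\in\R^d\setminus\{0\}$. One of the following holds.
\begin{enumerate}
\item[(a)] The family $(\theta\cdot Q_t)_{t\ge0}$ is tight.
\item[(b)] There are $m\in\R$, $a\in\Q\cap(0,1]$, $b\in\Q$ and a probability measure $\nu\ne\delta_0$ such that
\[
\frac{\theta\cdot Q_t-mt}{t^a(\log t)^b}\ \underset{t\to+\infty}{\overset{\mathcal L}{\longrightarrow}}\ \nu .
\]
The measure $\nu$ is not a point mass, except possibly when $a=1$ and $b<0$. If $d=1$, then $b=0$.
\end{enumerate}
For finitely many directions of type (b), the convergence holds jointly.
\end{thm}

\begin{proof}
\emph{Choice of the normalization.} Let $V$ be as in Corollary \ref{LLN}. If $\theta\cdot V$ is not constant, then (b) holds with $m=0$ and $N(t)=t$. We call such a direction ballistic.

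Otherwise let $m=\theta\cdot V$. By Lemma \ref{encl}, $Y_t/t\to0$ in probability for every initial vector in $\K_\mu$. By Lemma \ref{dark}, the dark vectors of $\K_\mu$ lie in $\T_1$. The classes included in $\K_\mu$ span a subspace of $\h$, and finitely many of them suffice to span it. Let $N$ be the largest of the scales of these finitely many classes, with $N\equiv1$ if there is no class. Proposition \ref{class}(i) and Lemma \ref{absorb}(ii) give $\K_\mu\subset\T_N$.

If $N\equiv1$, then $m=0$ by Lemma \ref{absorb}(i), Lemma \ref{dark} and Proposition \ref{class}(iii). So (a) holds. From now on $N\not\equiv1$.

\emph{Convergence.} Take finitely many directions, each with a non-constant scale chosen as above. Let $Z_t$ be the vector of centered and rescaled coordinates. It is tight for every initial state supported in $\K_\mu$. For a state on $\h\cap\K_\mu$, it converges in law by Lemma \ref{tauber}. For a state supported on dark vectors of $\K_\mu$, the ballistic coordinates converge jointly by Corollary \ref{LLN}, and the others tend to $0$.

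Now start from $\mu$, and split $\E e^{\ii\kappa\cdot Z_t}$ according to whether $T_1>t$. The first part is computed in the state $e^{tG}\mu\,e^{tG^*}$. This differs from $e^{tG}\Pi\mu\Pi\,e^{tG^*}$ by $o(1)$ in trace norm, so it converges by the dark case. For the second part, condition on the first jump. The state $\rho_1$ is supported in $\h\cap\K_\mu$, and the fixed shifts by $T_1$ and $x_1$ do not affect the limit. So this part converges by the renewal property and dominated convergence. Hence $Z_t$ converges in law.

\emph{Properties of the limit.} Consider a non-ballistic direction, with $N(t)=t^a(\log t)^b$. If $\nu=\delta_c$, then $\K_\mu\subset\Zc_{N,c}$ by Lemma \ref{encl}. But $\K_\mu$ contains a class whose scale is $N$. By Proposition \ref{class}(ii), $c\ne0$ and $a=1$. In particular $\nu\ne\delta_0$. Since $Y_t/t\to0$, it follows that $N(t)/t\to0$. So $a\le1$, and $b<0$ if $a=1$. Finally, $b=0$ when $d=1$, by Lemma \ref{eigen} and \eqref{scale}.
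\end{proof}

In dimension one the statement takes the following form.

\begin{cor}
For every walk on $\Z$ and every initial state, either $(Q_t)$ is tight, or there are $m\in\R$ and a rational $a\in(0,1]$ such that $(Q_t-mt)/t^a$ converges in law to a non-constant random variable.
\end{cor}

\section{Stable Limits and Central Limit Theorem}

We now identify $\nu$ for ergodic walks. The following assumption plays the role of the uniqueness assumption of \cite{Bri}.
\begin{itemize}
\item[(H)] We have $\Pi=0$, and $\Phi_{0,0}$ has a unique invariant state $\rho_{inv}$ on $\h$.
\end{itemize}
The condition $\Pi=0$ means that $\Pi(p)=0$ for almost every $p$. It allows a null set of dark momenta.

Under (H), the support $\cc$ of $\rho_{inv}$ is the only class, since every class carries an invariant state. The map $\Phi_{0,0}$ is trace preserving on $\Bb(\h)$ and its fixed space is spanned by states. So $1$ is a simple eigenvalue on the whole of $\Bb(\h)$. The proof of \eqref{nagaev}, and hence \eqref{stable}, then applies to every state on $\h$. By \eqref{alpha}, $\alpha$ is the tail index of the waiting time, capped at $1$. In particular $\alpha=1$ and $l_1=0$ if $\E_{\rho_{inv}}T_1<\infty$.

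\begin{thm}\label{stablethm}
Assume (H) and $\alpha=1$. There is $\mathbf m\in\R^d$ such that $Q_t/t\to\mathbf m$ in probability for every initial state. Fix $\theta\ne0$ and take $m=\theta\cdot\mathbf m$. Either $\theta\cdot Q_t$ is tight for every initial state, or for every initial state
\[
\frac{\theta\cdot Q_t-mt}{N_\cc(t)}\ \underset{t\to+\infty}{\overset{\mathcal L}{\longrightarrow}}\ \nu,\qquad\int e^{\ii\kappa y}\,\nu(\der y)=\exp\Big(-\frac{c_3}{c_1}\,\kappa^\beta\Big)\quad(\kappa>0).
\]
Thus $\nu$ is strictly stable, of rational index $\beta=1/a\in[1,2]$.
\end{thm}

\begin{proof}
Let $m$ be arbitrary at first, and put $N=N_\cc$. By Proposition \ref{class}(i) and Lemma \ref{absorb}(ii), $Y_t/N(t)$ is tight for every initial state. If $N\equiv1$, then $m=0$ and $\theta\cdot Q_t$ is tight.

Suppose that $N\not\equiv1$, and start from a state on $\h$. Take $\delta\in(0,1)$ and $j=\lfloor(1-\delta)n(t)/c_1\rfloor$. Since $\alpha=1$, \eqref{stable} shows that $T_j/t\to1-\delta$ in probability. By the renewal property, with probability tending to one, $Y_t-S_j$ is conditionally distributed as $Y_u$ started from $\rho_j$, for some $u\le2\delta t$. We have $\rho_j\le P$. By tightness for the initial state $P/\Tr P$, the variable $(Y_t-S_j)/N(t)$ is therefore small in probability when $\delta$ is small, uniformly for large $t$. By \eqref{stable}, the characteristic function of $S_j/N(t)$ tends to $\exp(-(1-\delta)c_3\kappa^\beta/c_1)$. Letting $\delta\to0$ gives the stated limit. For a general initial state, $T_1$ is finite and we condition on the first jump.

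Apply this with $m=0$, and compare with Corollary \ref{LLN}. Since $\nu\neq\delta_0$, either $N(t)=o(t)$ or $N(t)=t$. In the first case $\theta\cdot V=0$. In the second case $\theta\cdot V$ is stable of index $1$ and has finite mean, so it is constant. In both cases its value does not depend on the initial state. This defines $\mathbf m$.

Now take $m=\theta\cdot\mathbf m$. If $N\not\equiv1$, then $N(t)=o(t)$, so $\beta\ge1$. Also $\beta\le2$, because a characteristic function equal to $1+o(\kappa^2)$ is that of $\delta_0$.
\end{proof}

Under (H), non-Gaussian behaviour therefore requires dark momenta, as the next result shows. For $\Hb=\C$, it is close to the CLT of \cite{CDM}.

\begin{cor}
Assume (H), and assume that $\Pi(p)=0$ for every $p$. Then, for every initial state, $(Q_t-t\mathbf m)/\sqrt t$ converges in law to a centered Gaussian vector, possibly degenerate.
\end{cor}

\begin{proof}
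By compactness, $e^{tG(p)}$ decays exponentially, uniformly in $p$. So \eqref{fourier} extends analytically to a neighbourhood of $(z,\xi)=(0,0)$, and $\lambda$ is analytic. Hence $\alpha=1$, $l_1=l_2=0$, and $\beta$ is an integer. Take $m=\theta\cdot\mathbf m$. Since $N_\cc(t)=o(t)$, either $N_\cc\equiv1$, or $\beta=2$ and $N_\cc(t)=\sqrt t$. In both cases $Y_t/\sqrt t$ has a centered Gaussian limit. The Cram\'er--Wold theorem concludes the proof.
\end{proof}

\section{Examples}

In all the examples, $\Hb=\C$ and $D_r=|\chi\rangle\langle\zeta_r|$, where $\chi$ is a unit vector and the $\hat\zeta_r$ are real trigonometric polynomials. Put $\Gamma=\sum_r\hat\zeta_r^{\,2}$. It vanishes only on a null set, so (H) holds with $\cc=\C\chi$. We take $\theta=e_1$ and $m=0$, and we write $f_+(p)=f(p+ke_1)$. Formula \eqref{fourier} becomes
\begin{equation}\label{rankone}
\lambda(s,k)=\int\frac{\hat\chi_+\,\overline{\hat\chi}\ \sum_r\hat\zeta_{r,+}\,\hat\zeta_r}{s+\ii(H_+-H)+\frac12(\Gamma_++\Gamma)}\,\der p .
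\end{equation}
When $d=1$, we denote by $y$ the signed distance from $p$ to the nearest of the points $\pm\pi/2$.

\begin{enumerate}

\item \emph{All rational exponents occur.} Let $d=1$ and let $1\le j\le q$ be integers. Put $\gamma=2(q-j)+1$ and
\[
\chi=|0\rangle,\qquad\hat\zeta(p)=\cos^qp,\qquad H(p)=\cos^\gamma p .
\]
By \eqref{rankone},
\begin{equation}\label{ex1}
1-\lambda(s,k)=\int\frac{s+\ii(H_+-H)+\frac12(\hat\zeta_+-\hat\zeta)^2}{s+\ii(H_+-H)+\frac12(\hat\zeta_+^2+\hat\zeta^2)}\,\der p .
\end{equation}
For $k=0$ this is $\int s/(s+\cos^{2q}p)\,\der p\sim c_1s^{1/(2q)}$. So $\alpha=1/(2q)$.

For $s=0$ the integrand is bounded by $2$. For $|y|\ge2k$ it is at most $Ck|y|^{-2j}$, because $|H_+-H|\le Ck|y|^{\gamma-1}$ and $|\hat\zeta_+-\hat\zeta|\le Ck|y|^{q-1}$. Substitute $y=k^{1/(2j)}\eta$. At the two nodes the integrand tends to $\pm\ii\gamma/(\eta^{2j}\pm\ii\gamma)$. By dominated convergence,
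\[
1-\lambda(0,k)\sim\frac{k^{1/(2j)}}\pi\int_\R\frac{\gamma^2\,\der\eta}{\eta^{4j}+\gamma^2}.
\]
So $\beta=1/(2j)$ and $N_\cc(t)=t^{j/q}$. If $j<q$, Proposition \ref{class}(i) and Lemma \ref{absorb}(ii) show that $Q_t/t\to0$. Thus $m=0$ is the drift used in Theorem \ref{main}, and $Q_t/t^{j/q}$ converges to a non-constant limit. Every rational $a\in(0,1)$ is obtained in this way.

\item \emph{A ballistic dissipative walk.} Take $j=q=1$ in the previous example, and start from $\chi$. This is an instance of the model for which ballistic motion was expected in \cite{CDM}. We have
\[
U_{s,k}(|\chi\rangle\langle\chi|)=\int\frac{\der p}{s+\ii(H_+-H)+\frac12(\hat\zeta_+^2+\hat\zeta^2)}.
\]
Put $s=\sigma/t$, $k=\kappa/t$ and $y=\eta/\sqrt t$ here and in \eqref{ex1}. Dominated convergence gives
\[
U_{s,k}(|\chi\rangle\langle\chi|)\sim\frac{\sqrt t}2\sum_\pm(\sigma\pm\ii\kappa)^{-1/2},\qquad1-\lambda(s,k)\sim\frac1{2\sqrt t}\sum_\pm(\sigma\pm\ii\kappa)^{1/2}.
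\]
By \eqref{MW} and Corollary \ref{LLN},
\[
\int_0^\infty e^{-\sigma v}\,\E e^{\ii\kappa vV}\,\der v=(\sigma^2+\kappa^2)^{-1/2}.
\]
This is the Laplace transform of the Bessel function $v\mapsto J_0(\kappa v)$. Hence $Q_t/t$ converges to the law $\der x/(\pi\sqrt{1-x^2})$ on $(-1,1)$, so $a=1$. This is also the limit law of the unitary walk \cite{Kon}. Here it arises instead as an occupation time law of Lamperti's type \cite{Lam}.

\item \emph{Nodal dephasing.} Let $d=1$, $H(p)=\cos p$ and $\zeta=\chi$, with $\hat\chi(p)$ proportional to $\cos^qp$ for an integer $q\ge1$. The mean waiting time is $\int\hat\chi^2/\hat\zeta^2\,\der p=1$, so Theorem \ref{stablethm} applies. Put
\[
w_\pm=\hat\chi(p\pm k/2)^2,\qquad w=\tfrac12(w_++w_-),\qquad\Delta=2\sin(k/2)\sin p .
\]
Shift $p$ by $k/2$ in \eqref{rankone}, and symmetrize under $p\mapsto-p$. Since $\int w\,\der p=1$,
\[
1-\lambda(0,k)=\int\frac{w\Delta^2}{w^2+\Delta^2}\,\der p+\int\frac{w(w_+-w_-)^2}{4(w^2+\Delta^2)}\,\der p .
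\]
The second integral is at most $\int(\hat\chi(p+k/2)-\hat\chi(p-k/2))^2\,\der p=O(k^2)$. The first integrand is at most $C\min(k,k^2y^{-2q})$. Substituting $y=k^{1/(2q)}\eta$ gives $1-\lambda(0,k)\sim c_2k^{1+1/(2q)}$ with $c_2>0$. Hence $Q_t/t^{2q/(2q+1)}$ converges to a symmetric stable law of index $(2q+1)/(2q)$. This is the dynamical exponent predicted in \cite{WFR}, equal to $3/2$ for a simple node.

\item \emph{A logarithmic correction.} Let $d=2$, $H=0$, $\chi=|e_1\rangle$ and $\hat\zeta_r(p)=\sin p_r$ for $r=1,2$. The function $\Gamma$ has four non-degenerate zeros, so
\[
1-\lambda(s,0)=\int\frac s{s+\Gamma}\,\der p\sim\frac1\pi\,s|\log s| .
\]
Moreover,
\[
\lambda(0,k)=e^{\ii k}\Big(1-\int\frac{(\sin(p_1+k)-\sin p_1)^2}{\Gamma_++\Gamma}\,\der p\Big)=1+\ii k+O(k^2|\log k|).
\]
Thus $\alpha=\beta=1$, $l_1=1$, $l_2=0$, $c_1=1/\pi$ and $c_3=-\ii$. By Theorem \ref{stablethm},
\[
\frac{\log t}t\ e_1\cdot Q_t\longrightarrow\pi\qquad\text{in probability}.
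\]
So neither the logarithm nor the borderline case can be removed from Theorem \ref{main}.

\end{enumerate}

\end{document}
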